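# Exponentially long-lived discrete time crystals in Bose-Einstein condensates beyond the time-averaged two-mode theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Bose-Einstein condensate bouncing on an oscillating mirror is predicted to form a discrete time crystal (DTC) when its energy lies below a symmetry-breaking edge. The edge belongs to a time-averaged two-mode Hamiltonian, and its survival under the full drive has been followed numerically for about 250,000 periods. Here, we prove that in the fully time-dependent two-mode model the DTC lasts for at least $e^{cN}$ periods, where $N$ is the atom number. This holds for almost every sufficiently small value of the coupling, which stays fixed as $N\to\infty$. All Floquet states are exponentially localized in energy, so the system never heats, and those below the edge are $\pi$-paired up to $e^{-cN}$. The subharmonic response is determined on both sides of the edge. The lifetime bound also holds with any finite number $M$ of modes, for most couplings below $(\ln N)^{-2M}$. Growth faster than exponential in $N$ is impossible in general.

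## I. Introduction

A periodically driven system forms a DTC when its long-time response has a period that is a multiple of the driving period $T$ [1,2]. A drive normally heats an interacting system and erases such order, so a basic question about any DTC is how its lifetime depends on the system size.

For a condensate bouncing resonantly on a mirror [1], truncated Wigner calculations show that essentially only two Wannier modes are occupied [3]. Wang, Sacha, Hannaford and Dalton [4] studied the corresponding two-mode model. Its time average is the Lipkin-Meshkov-Glick (LMG) Hamiltonian, whose eigenstates break a $\mathbb Z_2$ symmetry below an edge in the spectrum [5]. They found numerically that the position of the initial energy relative to this edge decides whether a DTC forms, and that the DTC lasts at least 250,000 periods. They left open its eventual fate, including the loss of atoms to other modes.

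For the averaged model the lifetime is exponential in $N$ [1,6], because energy conservation separates the two broken-symmetry states. The same argument covers a rotating potential on a ring, where the drive can be transformed away exactly [7]. For the bouncer the drive cannot be removed, and energy is not conserved. Long lifetimes in driven collective models of this kind have been supported by numerical and semiclassical arguments [8–10].

Two kinds of rigorous bound are available. Prethermalization theorems [11,12] give times that are long in the inverse coupling but do not grow with $N$. Quasimodes on Kolmogorov-Arnold-Moser (KAM) tori give at best stretched exponentials in the inverse Planck constant [13], which here is $N$. Exponential decay across KAM tori has been seen numerically [14], but resonances strongly modify it [15].

Here, we prove the exponential bound without averaging the drive. We place about $N/\ln N$ approximately invariant cuts across an energy window. Each is accurate only to a power of $1/N$, but each suppresses a nonresonant Floquet state by a factor $1/N$, and these factors multiply to $e^{-cN}$. The iteration is in the spirit of multiscale analysis [16]. Resonances are removed by varying a parameter, as in Ref. [17].

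Section II defines the model. Section III establishes the localization of the Floquet states, and Sec. IV derives the consequences for symmetry breaking. Section V gives a summary. The supporting derivations are in the Appendices.

## II. Many-body model

We keep $M\ge2$ modes. Modes 1 and 2 are the Wannier modes, which are exchanged after a time $T$. The others are $T$-periodic single-particle Floquet modes. In this moving basis, with $\tau=t/2T$, the Hamiltonian is

$$H(\tau)=H_0+\varepsilon N h(\tau),\qquad H_0=\sum_{j\ge3}\mu_j\hat n_j, \tag{1}$$

$$\varepsilon Nh=2T\Big[J(a_1^\dagger a_2+{\rm h.c.})+\frac g2\sum_{ijkl}U_{ijkl}(\tau)a_i^\dagger a_j^\dagger a_ka_l\Big]+\varepsilon\Lambda\sum_{j\ge3}\hat n_j .$$

For $M=2$ this is the full time-dependent model of Ref. [4]. The overlaps $U_{ijkl}(\tau)$ are assumed to be continuous and 1-periodic. As in Ref. [4], their averages in the two-mode sector are four real numbers $u_T,u_I,u_N,u_P$.

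We define $\varepsilon=2T(J+gNu_T)>0$ and vary it by scaling $J$ and $gN$ together, so that $h$ does not depend on $\varepsilon$. The quasienergy of mode $j\ge3$, relative to the Wannier doublet, is $(\mu_j+\varepsilon\Lambda)/2T$. The constant $\Lambda$, fixed below, only shears the parameter space. For $M\ge3$ we assume

$$|e^{ik\cdot\mu}-1|\ge c_\mu|k|^{-M},\qquad k\in\mathbb Z^{M-2}\setminus\{0\}, \tag{2}$$

which holds with some $c_\mu>0$ for almost every $\mu$.

Let $P$ exchange modes 1 and 2, so that $H(\tau+\frac12)=PH(\tau)P$. Let $U(\tau)$ be the propagator and $U=U(1)$. The Floquet operator for one driving period is $F=PU(\frac12)$. It satisfies $U(k/2)=P^kF^k$, and hence $U=F^2$.

Let $\bar h$ be the time average of the terms in $h$ that conserve every $\hat n_j$ with $j\ge3$. Write $|x\rangle$ for the product state with all atoms in the orbital $x\in\mathbb{CP}^{M-1}$, and set $E(x)=\lim_{N\to\infty}\langle x|\bar h|x\rangle$. On the two-mode Bloch sphere, after dropping a constant,

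$$E=s_x-\frac\gamma2s_z^2-\frac\beta2s_y^2, \tag{3}$$

$$\gamma=-\frac{gN(u_I-2u_N-u_P)}{2(J+gNu_T)},\qquad \beta=\frac{gNu_P}{J+gNu_T}.$$

We assume $\gamma>1$ and $|\beta|<1$. The parameters of Ref. [4] at $gN=-0.02$ give $\gamma\approx3.3$, $\beta\approx2\times10^{-4}$ and $\varepsilon\approx3\times10^{-3}$.

The function (3) has two minima, a maximum at $s_x=1$ and a saddle at $s_x=-1$. The saddle energy $E=-1$ is the symmetry-breaking edge. On the circle $s_z=0$ we have $E+1=(1+s_x)[1-\beta(1-s_x)/2]\ge0$. Thus the imbalance $\zeta=|x_2|^2-|x_1|^2$, which equals $s_z$, never vanishes below the edge.

For $M\ge3$, let $n(x)=\sum_{j\ge3}|x_j|^2$ be the depletion. Since $\bar h$ has no terms linear in the extra modes, $E(x)$ differs from (3), evaluated on the normalized two-mode part of $x$, by $\Lambda n+O(n)$, where the $O(n)$ term is independent of $\Lambda$. Given any $n_*\in(0,1)$, we can therefore fix $\Lambda$ so large that

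$$E(x)<-1\quad\Longrightarrow\quad \zeta(x)\ne0\ \text{ and }\ n(x)<n_*. \tag{4}$$

We locate states through their Husimi distributions. With $dx$ the invariant probability measure and $\dim\le(N+1)^{M-1}$ the dimension of the Hilbert space, define

$$\mathcal T_\chi=\dim\int\chi(x)|x\rangle\langle x|\,dx,\qquad \|\psi\|_B^2=\langle\psi|\mathcal T_B|\psi\rangle,$$

where $\mathcal T_B$ uses the indicator function of the set $B$. We use the standard facts $\mathcal T_1=1$, $\|\mathcal T_B\psi\|\le\|\psi\|_B\le\|\psi\|$ and $\bar h=\mathcal T_E+O(1/N)$, and that $|\langle x|x'\rangle|$ is exponentially small at any fixed distance.

Constants $c,C>0$ may change from line to line. They never depend on $N$ or $\varepsilon$. We take $N$ large and absorb powers of $N$ into $O(e^{-cN})$.

## III. Localization of the Floquet states

**Theorem 1.** *For every $\delta>0$ there are $\varepsilon_0,c,C>0$ and sets $\mathcal E_N$ of measure at most $CN^{-2}$ with the following property for all large $N$. Let $\varepsilon\in(0,\varepsilon_0)\setminus\mathcal E_N$. If $M\ge3$, assume also that $\varepsilon\le(\ln N)^{-2M}$. Then every normalized eigenvector $\psi$ of $U$ has an energy $E_\psi$ such that*

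$$\|\psi\|_{|E-E_\psi|>\delta}\le e^{-cN}. \tag{5}$$

The measures of the $\mathcal E_N$ are summable. By the Borel-Cantelli lemma, in the two-mode model Eq. (5) therefore holds at almost every fixed $\varepsilon<\varepsilon_0$ for all sufficiently large $N$.

The proof uses three ingredients. The first says that little motion occurs in one period (Appendix A1).

**Lemma 1.** *For each $d>0$ there is $c>0$ such that $|\langle x'|e^{iH_0\tau}U(\tau)|x\rangle|\le e^{-cN}$ whenever ${\rm dist}(x,x')\ge d$ and $0\le\varepsilon\tau\le c$.*

The second excludes resonances between different energies (Appendix A2). Put $q=2M+2$. We call an interval $\Delta$ *nonresonant at $\lambda$* if every vector $u$ satisfies

$$\|u\|\le N^q\big[\|(U-e^{-i\lambda})u\|+\|u\|_{E\notin\Delta}\big]. \tag{6}$$

**Lemma 2.** *Let $\Delta,\Delta'$ be disjoint compact intervals. For small $\varepsilon$ outside a set of measure $CN^{-2}$, and for every $\lambda$, at least one of them is nonresonant at $\lambda$.*

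The third supplies the cuts (Appendices B and C). Put $r=q+2$ and $\mathcal L=-i\partial_\tau+H(\tau)$.

**Lemma 3.** *Fix $d>0$ and a level $E_*$ from a certain dense subset of the range of $E$. Let $\varepsilon$ be small, with $\varepsilon\le(\ln N)^{-2M}$ if $M\ge3$. There are $m\ge cN/\ln N$ linear operators $Q_j(\tau)$ and seminorms $\nu_j$, all 1-periodic in $\tau$, such that every unit vector $\psi$ satisfies $\nu_j(\psi)\le C$ and, up to errors $O(e^{-cN})$,*

$$\|Q_j\psi\|_{E>E_*+d}=\|(1-Q_j)\psi\|_{E<E_*-d}=0, \tag{7}$$

$$\|[\mathcal L,Q_j]\psi\|\le N^{-r}\nu_j(\psi), \tag{8}$$

$$\nu_j(Q_{j-1}\psi)\le N^{-2}\nu_{j-1}(\psi),\qquad \nu_j\big((1-Q_{j+1})\psi\big)\le N^{-2}\nu_{j+1}(\psi). \tag{9}$$

The operator $Q_j$ retains the part of a state below the $j$th cut, and $\nu_j$ measures the amplitude near that cut. The important point in Eq. (8) is that the error is proportional to this local amplitude.

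*Proof of Theorem 1.* Let $U\psi=e^{-i\lambda}\psi$ and $\psi(\tau)=U(\tau)\psi$. Suppose that $Q(\tau)$ is periodic and that $u(\tau)=Q(\tau)\psi(\tau)$ satisfies $\|\mathcal Lu\|\le a$. Duhamel's formula gives

$$\|(U-e^{-i\lambda})u(0)\|\le a,\qquad \sup_\tau\|u(\tau)\|\le\|u(0)\|+a. \tag{10}$$

We first show that a nonresonant window contains an exponentially accurate cut. Suppose that some interval containing $[E_*-d,E_*+d]$ is nonresonant at $\lambda$. Set $A_j=\sup_\tau\nu_j(\psi(\tau))$ and $u=(Q_{j+1}-Q_{j-1})\psi$. Equations (6)–(8) and (10) give

$$\sup_\tau\|u\|\le2N^{-2}(A_{j-1}+A_{j+1})+O(e^{-cN}).$$

Apply $\nu_j$ to the decomposition $\psi=Q_{j-1}\psi+u+(1-Q_{j+1})\psi$. With Eq. (9) we obtain

$$A_j\le N^{-1}\max(A_{j-1},A_{j+1})+O(e^{-cN}). \tag{11}$$

Starting from the middle index, this inequality can be iterated at least $m/2-2$ times. Since $A_j\le C$ and $m\ln N\ge cN$, the middle cut has $A_j=O(e^{-cN})$. By Eq. (8), it satisfies

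$$\|\mathcal LQ_j\psi\|=O(e^{-cN}). \tag{12}$$

Now take $d\le\delta/10$ small. Choose levels $\min E=E_0<E_1<\dots<E_{L+1}=\max E$ with spacings between $3d$ and $6d$, such that Lemma 3 applies to $E_1,\dots,E_L$. Let $\mathcal E_N$ be the union of the exceptional sets of Lemma 2 over all disjoint pairs of intervals with endpoints among the $E_l\pm d$.

Pick any cut $Q^{(l)}$ at each interior level, and put $Q^{(0)}=0$ and $Q^{(L+1)}=1$. The vectors $u_l=(Q^{(l+1)}-Q^{(l)})\psi$ sum to $\psi$ and satisfy $\|\mathcal Lu_l\|\le CN^{-r}$. Each is exponentially small outside $\Delta_l=[E_l-d,E_{l+1}+d]$. If every $\Delta_l$ were nonresonant, Eq. (6) would give $\|\psi\|\le CN^{-2}$. Hence some $\Delta_l$ is resonant.

If $l+2\le L$, Lemma 2 makes $[E_{l+2}-d,E_{L+1}+d]$ nonresonant. There is then a cut $Q$ at $E_{l+2}$ obeying Eq. (12). Applying Eqs. (6) and (10) to $(1-Q)\psi$ shows that this vector is $O(e^{-cN})$. By Eq. (7), $\psi$ is exponentially small above $E_{l+2}+d$. If $l\ge2$, the same argument applies below $E_{l-1}-d$. The remaining energies fill an interval of length at most $20d\le2\delta$. ∎

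## IV. Symmetry breaking

Let the initial state be a product state $|x_0\rangle$ of energy $E_{\rm ini}=E(x_0)$. Its state at $t=kT$, in the moving basis, is $\psi_k=P^kF^k|x_0\rangle$. The Wannier wave packets change places every period, so an imbalance of persistent sign means period doubling in the laboratory.

For a window of $K$ periods, with $K$ even, the subharmonic response of Ref. [4] is

$$m_G(\omega/2)=\frac1{2KN}\sum_{k=k_0}^{k_0+K-1}\langle\psi_k|\hat n_2-\hat n_1|\psi_k\rangle. \tag{13}$$

For $M=2$, let $\bar\zeta(x)$ be the time average of $\zeta$ along the classical orbit of (3) through $x$.

**Theorem 2.** *For every $\delta>0$, the constants and exceptional sets in Theorem 1 can be chosen so that the following hold under its hypotheses.*

*(a) There is no heating: $\|\psi_k\|_{|E-E_{\rm ini}|>\delta}\le e^{-cN}$ for all $k$.*

*(b) If $F\psi=e^{-i\lambda}\psi$ and $E_\psi\le-1-\delta$, then $F$ has an eigenvalue within $e^{-cN}$ of $-e^{-i\lambda}$. If $E_{\rm ini}\le-1-2\delta$ and $\zeta(x_0)>0$, then*

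$$\|\psi_k\|^2_{\zeta<0}\le(k+1)e^{-cN}. \tag{14}$$

*(c) Let $M=2$, $|E_{\rm ini}+1|\ge2\delta$ and $K\ge C/\varepsilon$. Then*

$$\big|m_G(\omega/2)-\tfrac12\bar\zeta(x_0)\big|\le\delta. \tag{15}$$

*Above the edge $\bar\zeta=0$, and Eq. (15) holds for all $k_0$. Below the edge it holds whenever $k_0+K\le e^{cN/2}$.*

By Eq. (4), part (a) also shows that a state starting below $-1-2\delta$ never has a depletion above $n_*$, apart from exponentially small Husimi weight.

*Proof.* (a) Apply Theorem 1 with $\delta/4$ to an orthonormal eigenbasis of $F$. Let $B=\{|E-E_{\rm ini}|<\delta/4\}$, so that $|x_0\rangle=\mathcal T_B|x_0\rangle+O(e^{-cN})$. An eigenvector with $|E_\psi-E_{\rm ini}|>\delta/2$ then has an exponentially small overlap with $|x_0\rangle$. The other eigenvectors are exponentially small where $|E-E_{\rm ini}|>\delta$. There are only polynomially many of either kind, the evolution changes only their phases, and $P$ preserves $E$. This proves (a).

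(b) Let $\Sigma=\mathcal T_{{\rm sgn}\,\zeta}$, so that $P\Sigma P=-\Sigma$. On $B=\{E\le-1-3\delta/4\}$, the function $|\zeta|$ is bounded away from zero. By Lemma 1, for $x\in B$ both $|x\rangle$ and $U(\frac12)|x\rangle$ are eigenvectors of $\Sigma$ with eigenvalue ${\rm sgn}\,\zeta(x)$, up to $O(e^{-cN})$.

An eigenvector of $F$ with $E_\psi\le-1-\delta$ equals $\mathcal T_B\psi+O(e^{-cN})$. It is thus a superposition of these product states with polynomially bounded total weight. It follows that

$$\|(F\Sigma+\Sigma F)\psi\|+\|(\Sigma^2-1)\psi\|=O(e^{-cN}). \tag{16}$$

Hence $\Sigma\psi$ has norm close to one and is an approximate eigenvector with eigenvalue $-e^{-i\lambda}$. This gives the pairing.

Equation (16) extends to the $F$-invariant span of these eigenvectors, which contains $|x_0\rangle$ up to $O(e^{-cN})$. Moving $\Sigma$ through $F^k$ one factor at a time gives $\|\Sigma\psi_k-\psi_k\|\le(k+1)O(e^{-cN})$. Since $1-\Sigma=2\mathcal T_{\zeta<0}$, Eq. (14) follows.

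(c) Let $\zeta_t$ be $\zeta$ transported for a time $t$ by the classical flow of (3), and set $\chi=\int_0^R(1-t/R)\zeta_t\,dt$. The derivative of $\chi$ along the flow is

$$\dot\chi=\frac1R\int_0^R\zeta_t\,dt-\zeta .$$

The orbital periods are bounded on $|E+1|\ge\delta$, so there $\zeta=\bar\zeta-\dot\chi+O(1/R)$.

For smooth functions, $iN[h,\mathcal T_\chi]$ equals $\mathcal T$ of the corresponding Poisson bracket, up to $O(1/N)$ in norm [18]. We apply this to $\chi$ and then to the bracket itself, and integrate over one period of $h$. For Husimi averages in $\psi_k$, the result is

$$\langle\chi\rangle_{k+2}-\langle\chi\rangle_k=\varepsilon\langle\dot\chi\rangle_k+O(\varepsilon^2+\varepsilon/N).$$

The window average of $\langle\dot\chi\rangle_k$ is therefore $O(1/\varepsilon K+\varepsilon+1/N)$.

Above the edge each orbit is invariant under $P$, so $\bar\zeta=0$. Below it, $\bar\zeta$ is a continuous function of $E$ in each well. By (a) with a smaller $\delta$, together with (b), the Husimi distribution stays where $|\bar\zeta-\bar\zeta(x_0)|\le\delta$, up to exponentially small weight. Finally $\langle\hat n_2-\hat n_1\rangle/N=\langle\zeta\rangle+O(1/N)$. Choosing first $R$, then $\varepsilon_0$ and $C$, proves Eq. (15). ∎

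For $\beta=0$ the orbit average follows from the known self-trapping solution [19]. Eliminating $s_x$ gives $\dot\zeta^2\propto(\zeta_+^2-\zeta^2)(\zeta^2-\zeta_-^2)$. Below the edge,

$$|\bar\zeta|={\rm AGM}(\zeta_+,\zeta_-),\qquad \zeta_\pm^2=\frac2{\gamma^2}\Big[-1-\gamma E\pm\sqrt{1+2\gamma E+\gamma^2}\Big], \tag{17}$$

where AGM is the arithmetic-geometric mean. Equations (15) and (17) give the phase diagram of Ref. [4] in closed form, now for the time-dependent model.

For the initial state $|0,N\rangle$ we have $E_{\rm ini}=-\gamma/2$. The threshold is then $\gamma=2$, which reproduces $g_cN\approx-0.012$. Beyond it the response is $\frac12{\rm AGM}\big(1,\sqrt{1-4/\gamma^2}\big)$.

## V. Summary

We have shown that the symmetry-breaking edge controls the exact time-dependent two-mode dynamics. For almost every small coupling, the DTC below the edge lasts for at least $e^{cN}$ periods, and the energy distribution stays confined for all time. Appendix D shows that the linear dependence of the exponent on $N$ cannot be improved in general.

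With finitely many additional modes, the same lifetime bound holds at most couplings for $N$ up to $\exp(\varepsilon^{-1/2M})$. At the upper end of this range it is doubly exponential in a power of $1/\varepsilon$, whereas the prethermal bounds [11,12] are singly exponential.

The results have three limitations. We have not evaluated the constants, so the theorems do not certify the particular parameter values simulated in Ref. [4]. An energy layer around the edge is excluded, although it can be made arbitrarily thin by decreasing $\varepsilon$. Finally, the constants depend on $M$, and we make no claim about infinitely many modes or about $N\to\infty$ at fixed $\varepsilon$ when $M\ge3$.

## Appendix A: Derivations

### 1. Derivation of Lemma 1

Let $\mathcal N_x$ count the atoms outside the orbital $x$. The operator $h_I(\tau)=e^{iH_0\tau}h(\tau)e^{-iH_0\tau}$ changes $\mathcal N_x$ by at most two, so $\|e^{\mathcal N_x}h_Ie^{-\mathcal N_x}\|\le C$. Gronwall's inequality gives

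$$\|e^{\mathcal N_x}e^{iH_0\tau}U(\tau)|x\rangle\|\le e^{C\varepsilon N\tau}.$$

On the other hand, $\|e^{-\mathcal N_x}|x'\rangle\|^2=[1-(1-e^{-2})(1-|x^\dagger x'|^2)]^N$. The Cauchy-Schwarz inequality completes the proof.

### 2. Derivation of Lemma 2

Let $d$ be the distance between the two intervals. For an integer $R\ge1$,

$$i\partial_\varepsilon U^R=NR\,G\,U^R,\qquad G=\frac1R\int_0^RU(R,\tau)h(\tau)U(R,\tau)^\dagger d\tau,$$

where $U(R,\tau)$ propagates from $\tau$ to $R$. We have $N\|[h_I(\tau),h_I(\tau')]\|\le C$, and by Eq. (2) the average of $h_I$ over $[0,R]$ is $\bar h+O(1/R)$. Passing to the interaction picture therefore gives $\|G-\bar h\|\le C(1/R+\varepsilon R)$. Fix $R$ and then $\varepsilon_0$ so that this is below $d/16$ and Lemma 1 applies up to time $R$.

Let $\Delta^+$ be the $d/4$-neighbourhood of $\Delta$, and let $\Pi$ be the spectral projector of $\mathcal T_{E\in\Delta^+}$ onto $[1-1/N,1]$. It is independent of $\varepsilon$, commutes with $H_0$, and satisfies

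$$\|(1-\Pi)v\|\le N^{1/2}\|v\|_{E\notin\Delta^+}. \tag{A1}$$

Define a unitary $V(\varepsilon)$ on the range of $\Pi$ by $i\partial_\varepsilon V=NR\,\Pi G\Pi V$ and $V(0)=e^{-iRH_0}$.

Split $u=\mathcal T_{E\in\Delta}u+\mathcal T_{E\notin\Delta}u$. The flow of $H_0$ preserves $E$, so Lemma 1 shows, for every coupling below $\varepsilon_0$, that

$$\|U^Ru\|_{E\notin\Delta^+}\le\|u\|_{E\notin\Delta}+O(e^{-cN})\|u\|.$$

Duhamel's formula in the variable $\varepsilon$, together with Eq. (A1), now yields

$$\|\Pi U^Ru-V\Pi u\|\le CN^{3/2}\big[\|u\|_{E\notin\Delta}+e^{-cN}\|u\|\big].$$

Also $\|(U^R-e^{-iR\lambda})u\|\le R\|(U-e^{-i\lambda})u\|$. Hence Eq. (6) holds whenever $e^{-iR\lambda}$ is at least $N^{-2M}$ away from the spectrum of $V$.

Construct $V'$ from $\Delta'$ in the same way. The lemma can fail only when the spectra of $V$ and $V'$ come within $2N^{-2M}$ of each other. Both families are analytic in $\varepsilon$, so their eigenphases can be chosen analytic [20], with derivatives $NR\langle v|G|v\rangle$.

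A unit vector in the range of $\Pi$ has Husimi weight at most $1/N$ outside $\Delta^+$. Thus $\langle v|G|v\rangle$ lies within $d/8$ of $\Delta^+$, and likewise for $\Delta'$. The difference between an eigenphase of $V$ and one of $V'$ is therefore monotone, with speed between $cN$ and $CN$. It lies within $CN^{-2M}$ of $2\pi\mathbb Z$ only on a set of measure $CN^{-2M}$. There are at most $CN^{2M-2}$ pairs, which proves the lemma.

## Appendix B: Cuts in the two-mode model

### 1. Holomorphic representation

Use the modes $b_\pm=(a_1\pm a_2)/\sqrt2$. Represent a state with amplitudes $\psi_n$ for $n$ atoms in $b_+$ by the polynomial

$$f(z)=\sum_n\binom Nn^{1/2}\psi_nz^n .$$

With $\Phi=\frac12\ln(1+|z|^2)$, the quantity $|f|e^{-N\Phi}$ is the modulus of the overlap with a product state. The point $z=\infty$ is the maximum of $E$. In this appendix, an error $O(e^{-cN})$ in a function representing a state is understood with the weight $e^{-N\Phi}$ included.

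The bilinears $b_+^\dagger b_+$, $b_-^\dagger b_+$ and $b_+^\dagger b_-$ act as $z\partial_z$, $\partial_z$ and $z(N-z\partial_z)$. Thus $h$ is a second-order differential operator in $N^{-1}\partial_z$. Replacing $N^{-1}\partial_z$ by $p$ and letting $N\to\infty$ gives a polynomial $a(\tau,z,p)$ that is quadratic in $p$. On the real phase space $p=2\partial_z\Phi$ it is the real mean-field energy, and the mean-field equations are

$$\dot z=i\varepsilon\partial_pa,\qquad \dot p=-i\varepsilon\partial_za. \tag{B1}$$

### 2. Invariant curves

Let $\Omega(E)$ be the orbital frequency of (3). It is analytic on each side of the edge and tends to zero at the edge. The regular levels with $\Omega'(E_*)\ne0$ are therefore dense, and we take $E_*$ among them.

Let $\Gamma$ be a component of $\{E=E_*\}$, parametrized counterclockwise by its angle variable $\theta$. For small $\sigma$, this parametrization extends to a conformal coordinate on an annulus $|{\rm Im}\,\theta|\le20\sigma$ in which $|E-E_*|<d$. The side ${\rm Im}\,\theta>0$ is the interior, where the energy is lower. We choose $\sigma$ first, then $\eta\ll\sigma$, then $\rho\le\min(\eta,\Omega(E_*)/4)$, and finally $\varepsilon_0\le\eta$.

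In the real coordinates $(\theta,y)$, with $y=\Omega(E)$, the one-period map of Eq. (B1) is

$$(\theta,y)\mapsto(\theta+\varepsilon y,\,y)+O(\varepsilon^2).$$

It is analytic. It also preserves area on the sphere, so every closed curve going around the annulus meets its image.

We use Moser's small twist theorem [21] in the following form. *Consider a real-analytic map with this intersection property that differs from $(\theta+\varepsilon y,y)$ by at most $\eta'\varepsilon$ on a fixed complex neighbourhood of an annulus. Given $\eta,c_0>0$, if $\eta'$ is small enough, independently of $\varepsilon$, then each $y$ in a fixed smaller interval with*

$$|k\varepsilon y-2\pi l|\ge c_0\varepsilon/k^2\qquad(k\ge1,\ l\in\mathbb Z) \tag{B2}$$

*has an invariant curve $(\varphi+u(\varphi),\,y+v(\varphi))$. On this curve the map is $\varphi\mapsto\varphi+\varepsilon y$, and $u,v$ are analytic and bounded by $\eta$ on a fixed strip.*

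Take $c_0=\Omega(E_*)/2$ and $|y-\Omega(E_*)|\le\rho$. A violation of Eq. (B2) requires $k\ge c/\varepsilon$ and one of at most $Ck\varepsilon$ values of $l$. Each pair $(k,l)$ removes an interval of length $2c_0/k^3$, for a total of $O(\varepsilon^2)$. The allowed $y$ therefore have measure at least $\rho$.

Transporting an invariant curve by Eq. (B1) gives a periodic family of curves $\Gamma_y(\tau)$. Its complex extension is an invariant graph $p=p_y(z,\tau)$ over the annulus, $O(\eta)$-close to the graph associated with $\Gamma$. On it the angle $\varphi=\theta+O(\eta)$ advances at the constant rate $\varepsilon y$.

Invariance makes the form $p_y\,dz-i\varepsilon a\,d\tau$ closed. Its primitive $S_y$ satisfies

$$i\partial_\tau S_y=\varepsilon a(\tau,z,\partial_zS_y). \tag{B3}$$

On the real curves, the real part of this form is $d\Phi$. We may thus normalize ${\rm Re}\,S_y=\Phi$ on $\Gamma_y(\tau)$ for all $\tau$. Both periods of $S_y$ are then imaginary, and we write the one in $\theta$ as $2\pi iI_y$.

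The function $\Phi-{\rm Re}\,S_y$ vanishes with its gradient on $\Gamma_y(\tau)$ and has a positive Laplacian. For small $\sigma$ and $\eta$ it is therefore uniformly convex in ${\rm Im}\,\theta$. In particular,

$$\Phi-{\rm Re}\,S_y\ge0\ \text{ in the annulus},\qquad \Phi-{\rm Re}\,S_y\ge c\ \text{ for }|{\rm Im}\,\theta|\ge\sigma. \tag{B4}$$

We will repeatedly solve the equation

$$(\partial_\tau+\varepsilon y\,\partial_\varphi)v=\varepsilon(w-\langle w\rangle) \tag{B5}$$

for periodic $v$, where $\langle w\rangle$ is the average over $\varphi$ and $\tau$. By Eq. (B2), the Fourier components in $\varphi$ obey $|v_k|\le C(1+k^2)\sup_\tau|w_k|$. Hence $v$ is bounded by $C\sup|w|$ on any narrower strip, uniformly in $\varepsilon$ and $y$. We narrow the strip only finitely often and keep its half-width above $6\sigma$.

### 3. Comparison of two curves

Let $w=S_{y'}-S_y$ and $\Delta I=I_{y'}-I_y$, and use the angle $\varphi$ of the curve $y$. Since $a$ is quadratic in $p$, subtracting the two equations (B3) gives

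$$(\partial_\tau+\varepsilon y\,\partial_\varphi)w=\varepsilon A\,(\partial_\varphi w)^2,$$

with $A$ bounded and holomorphic. Write $|\cdot|_s$ for the supremum over $\tau$ and $|{\rm Im}\,\varphi|\le s$. By Eq. (B5),

$$w=i\Delta I\,\varphi+{\rm const}+i\,{\rm const}'\,\tau+v,\qquad |v|_{2\sigma}+|\partial_\varphi v|_{2\sigma}\le C|\partial_\varphi w|_{3\sigma}^2,$$

where ${\rm const}'$ is real. The three-lines theorem gives

$$|\partial_\varphi w|_{3\sigma}^2\le|\partial_\varphi w|_{2\sigma}|\partial_\varphi w|_{4\sigma}\le C\eta\,|\partial_\varphi w|_{2\sigma}.$$

For small $\eta$ it follows that $|\partial_\varphi w|_{2\sigma}\le2|\Delta I|$ and $|v|_{2\sigma}\le C\eta|\Delta I|$.

For real $\varphi$ we have $-{\rm Re}\,w=\Phi-{\rm Re}\,S_{y'}$. By uniform convexity this is at most $C|\partial_\varphi w|^2\le C\eta|\Delta I|$, which controls the real part of the constant. Thus ${\rm Re}\,w=-\Delta I\,{\rm Im}\,\theta+O(\eta|\Delta I|)$ for $|{\rm Im}\,\theta|\le\sigma$, and so

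$${\rm Re}(S_{y'}-S_y)\le-\tfrac12\sigma|\Delta I|\quad\text{on the line }{\rm Im}\,\theta=\sigma\,{\rm sgn}\,\Delta I. \tag{B6}$$

Along a trajectory on $\Gamma_{y'}$, the angle $\varphi$ advances at the rate $\varepsilon y+O(\varepsilon|\partial_\varphi w|)$, while its long-time average rate is $\varepsilon y'$. Therefore $|y-y'|\le C|\Delta I|$.

Because the allowed $y$ have measure at least $\rho$, we can select $m\ge cN/\ln N$ of them, ordered by action, such that

$$N(I_{j+1}-I_j)\ge(6/\sigma)\ln N. \tag{B7}$$

### 4. The cut on the annulus

For one selected curve, put $W=\exp(NS_y-i\alpha\theta)$, where $\alpha\in[0,1)$ is the fractional part of $NI_y$. This function is single-valued, and it is periodic in $\tau$ up to a phase. Expand $g=f/W=\sum_kg_ke^{ik\theta}$ and define

$$\nu(f)^2=\sum_ke^{-2\sigma|k|}|g_k|^2.$$

Computing $g_k$ along $\Gamma_y$, which lies in $|{\rm Im}\,\theta|<\sigma/2$, gives

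$$\nu(f)\le C\sup_{\Gamma_y}|f|e^{-N\Phi}. \tag{B8}$$

In particular, $\nu(\psi)\le C\|\psi\|$.

Equation (B3) cancels the terms of order $N$ in $L=W^{-1}\mathcal LW$, leaving

$$L=-i(\partial_\tau+\varepsilon y\,\partial_\varphi)+\varepsilon b+\varepsilon N^{-1}\mathcal B.$$

Here $b$ is a function and $\mathcal B$ is a second-order differential operator in $\varphi$. Their coefficients are periodic, holomorphic and uniformly bounded.

Treat the displayed factor $N^{-1}$ as a formal variable. There is a series $X=\sum_lN^{-l}X_l$ of differential operators in $\varphi$ such that $XLX^{-1}$ has constant coefficients. To construct it, first use Eq. (B5) to find a multiplier $X_0=e^{v}$ that replaces $b$ by its average. At each later order, the unknown operator enters through its commutator with $\partial_\tau+\varepsilon y\,\partial_\varphi$. The other terms are $\varepsilon$ times a known differential operator. Equation (B5), applied coefficient by coefficient, removes all but its average.

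Let $\mathcal P_\varphi$ and $\mathcal P_\theta$ project onto the negative Fourier modes in the indicated angle. Then $X^{-1}\mathcal P_\varphi X$ commutes with $L$ as a formal series.

Call an operator *smoothing* if its integral kernel is holomorphic and uniformly bounded for $|{\rm Im}\,\theta|,|{\rm Im}\,\theta'|\le6\sigma$. Such an operator maps $g$ to a function bounded by $C\nu(f)$. The projections have Cauchy kernels, whose poles cancel in $\mathcal P_\varphi-\mathcal P_\theta$ and in the commutator of $\mathcal P_\varphi$ with a holomorphic function. These operators are therefore smoothing on the wider strips available, and they remain smoothing after composition with our differential operators. Hence

$$X^{-1}\mathcal P_\varphi X=\mathcal P_\varphi+X^{-1}[\mathcal P_\varphi,X]=\mathcal P_\theta+\sum_{l\ge0}N^{-l}C_l,$$

with each $C_l$ smoothing. Let $\mathcal K$ be this series truncated after $l=r$. Then, exactly,

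$$[L,\mathcal K]=\varepsilon N^{-r-1}[\mathcal B,C_r], \tag{B9}$$

and the right side is $N^{-r-1}$ times a smoothing operator.

### 5. Extension to the sphere

Let $f$ solve the Schrödinger equation, with unit norm. Consider three holomorphic functions on overlapping regions:

- $f_1=f$ on the interior of $\Gamma$, with $|{\rm Im}\,\theta|\le2\sigma$ removed;
- $f_2=W\mathcal Kg$ on $|{\rm Im}\,\theta|<5\sigma$;
- $f_3=0$ on the exterior of $\Gamma$, with $|{\rm Im}\,\theta|\le2\sigma$ removed.

The function $(1-\mathcal K)g$ is bounded by $C\nu(f)$ on the inner overlap, and so is $\mathcal Kg$ on the outer overlap. By Eq. (B4), the $f_i$ therefore agree on the overlaps up to $O(e^{-cN})$. The same holds for their time derivatives, which cost only a factor $CN$.

Glue them with a fixed partition of unity into a function $\tilde f$. Define $Qf$ as the orthogonal projection of $\tilde f$ onto the polynomials of degree at most $N$, in $L^2(e^{-\phi}d^2z)$ with $\phi=(N+2)\ln(1+|z|^2)$. These polynomials are exactly the entire functions in this space. Hörmander's estimate [22] states that

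$$\int|\tilde f-Qf|^2e^{-\phi}\,d^2z\le\int\frac{|\partial_{\bar z}\tilde f|^2}{\partial_z\partial_{\bar z}\phi}\,e^{-\phi}\,d^2z .$$

The right side is $O(e^{-cN})$, and the same argument applies to $\partial_\tau\tilde f$.

Each $Qf-f_i$ is thus holomorphic and exponentially small in $L^2$ on its region. Cauchy estimates on discs of radius $1/N$, using the chart $1/z$ near infinity, give

$$Qf=f_i+O(e^{-cN}) \tag{B10}$$

on slightly smaller regions that still cover the sphere. This includes one derivative in $\tau$ and two in $z$.

Equation (B10) gives Eq. (7). Moreover, $\mathcal Lf_1=\mathcal Lf_3=0$ and $\mathcal Lf_2=W[L,\mathcal K]g$. By Eqs. (B4) and (B9), $|\mathcal LQf|e^{-N\Phi}\le CN^{-r-1}\nu(f)+O(e^{-cN})$ everywhere. The Hilbert norm is at most $\sqrt{N+1}$ times this supremum, which proves Eq. (8).

It remains to prove Eq. (9). The seminorm $\nu_j(f)$ is bounded by the $L^2$ norm of $f/W_j$ on either of the lines ${\rm Im}\,\theta=\pm\sigma$. On the line ${\rm Im}\,\theta=-\sigma$, the norm of $\mathcal K_{j-1}(f/W_{j-1})$ is at most $C\nu_{j-1}(f)$. On the same line, Eqs. (B6) and (B7) give $|W_{j-1}/W_j|\le CN^{-3}$. The error in Eq. (B10) is controlled by Eq. (B8). This proves the first inequality in Eq. (9). The second follows in the same way from $1-\mathcal K_{j+1}$ on the line ${\rm Im}\,\theta=\sigma$.

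Below the edge the level set has two components. We take disjoint annuli and the same $m$ for both, and add their operators $Q_j$ and their seminorms $\nu_j$. All cross terms are $O(e^{-cN})$ by Eqs. (B8) and (B10). This proves Lemma 3 for $M=2$.

## Appendix C: Cuts with additional modes

For $M\ge3$, KAM tori do not divide phase space. We use instead the normal-form method of Refs. [11,12].

Write operators on $N$ particles as $A=\sum_SA_S$, where $A_S$ acts on the subset $S$ of particles, and set

$$\|A\|_\kappa=\max_i\sum_{S\ni i}e^{\kappa|S|}\sup_\tau\|A_S\|.$$

Then $\|A\|\le N\|A\|_0$ and $\|Nh\|_3\le C$. Only overlapping terms fail to commute, which gives $\|[A,B]\|_{\kappa-\eta}\le4\|A\|_\kappa\|B\|_\kappa/(e\eta)$. Applying this with loss $\eta/l$ to each commutator in the $l$th term of the exponential series, we obtain

$$\|e^ABe^{-A}-B\|_{\kappa-\eta}\le8\eta^{-1}\|A\|_\kappa\|B\|_\kappa\qquad\text{if }8\|A\|_\kappa\le\eta. \tag{C1}$$

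Let $\mathcal L_0=-i\partial_\tau+H_0$. Consider $\mathcal L_0+D+V(\tau)$, where $D$ is static and commutes with $H_0$. Initially $D=0$ and $V=\varepsilon Nh$.

Define $\bar V$ from $V$ as we defined $\bar h$ from $h$, and solve $[\mathcal L_0,A]=V-\bar V$ for a periodic anti-Hermitian $A$. Each $V_S$ has at most $(2|S|+1)^{M-2}$ components, labelled by the change $k$ in the extra occupation numbers. By Eq. (2), solving for one component costs a factor of at most $C|S|^M$. Hence $\|A\|_{\kappa-\eta}\le C\eta^{2-2M}\|V\|_\kappa$.

Conjugation by $e^A$ replaces $D$ by $D+\bar V$, and $V$ by

$$V_+=(e^{{\rm ad}_A}-1)(D+V)-\int_0^1(e^{s\,{\rm ad}_A}-1)(V-\bar V)\,ds.$$

As long as $\|D\|_\kappa+\|V\|_\kappa\le C\varepsilon$, Eq. (C1) gives

$$\|V_+\|_{\kappa-2\eta}\le C\varepsilon\eta^{1-2M}\|V\|_\kappa.$$

Perform $n=\lceil(r+3)\ln N\rceil$ steps with $\eta=1/2n$, starting from $\kappa=3$. Since $\varepsilon\le(\ln N)^{-2M}$, the contraction factor is $O(1/\ln N)$, and the smallness conditions hold at every step. We obtain a periodic, permutation-symmetric unitary $Y$ with $Y^\dagger\mathcal LY=\mathcal L_0+D+V$.

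Set $\tilde D=YDY^\dagger/\varepsilon$ and $\tilde V=YVY^\dagger$. Applying Eq. (C1) to the $n$ factors of $Y$ gives

$$\|\tilde D-N\bar h\|_1=O(1/\ln N),\qquad\|\tilde V\|_1\le N^{-r-2}.$$

Fix $\sigma>0$ with $8\sigma\|\tilde D\|_1\le1$. Choose levels $w_j=NE_*+(2j/\sigma)\ln N$ in the interval $[NE_*,N(E_*+d/2)]$. There are at least $cN/\ln N$ of them. Define

$$Q_j=\mathbf 1(\tilde D\le w_j),\qquad\nu_j(\psi)=\|e^{-\sigma|\tilde D-w_j|}\psi\|.$$

The bound $\nu_j(\psi)\le\|\psi\|$ and Eq. (9) follow directly from the spectral theorem.

Next, $[\mathcal L,Q_j]=(1-Q_j)\tilde VQ_j-Q_j\tilde V(1-Q_j)$. Following Ref. [23], we write the first term as

$$(1-Q_j)e^{-\sigma(\tilde D-w_j)}\;\big[e^{\sigma\tilde D}\tilde Ve^{-\sigma\tilde D}\big]\;e^{\sigma(\tilde D-w_j)}Q_j .$$

By Eq. (C1), the bracket has norm at most $2N^{-r-1}$. Acting on $\psi$, this term is therefore bounded by $2N^{-r-1}\nu_j(\psi)$. The second term is treated with the sign of $\sigma$ reversed. This proves Eq. (8).

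For Eq. (7), let $v_t=e^{t\tilde D}|x\rangle$ with $|t|\le\sigma$. The operator $e^{t\tilde D}\mathcal N_xe^{-t\tilde D}$ annihilates $v_t$, so Eq. (C1) gives $\|\mathcal N_xv_t\|\le CN|t|\,\|v_t\|$. The two-body density matrix of the normalized $v_t$ is therefore within $C|t|^{1/2}$ of that of $|x\rangle$. Consequently,

$$\partial_t\ln\|v_t\|=N\big[E(x)+O(|t|^{1/2})+O(1/\ln N)\big].$$

Integrating to a small fixed $|t|$ and applying the exponential Chebyshev inequality, we find

$$\big\|\mathbf 1\big(|\tilde D-NE(x)|\ge Nd/2\big)|x\rangle\big\|=O(e^{-cN}),$$

uniformly in $x$. This gives Eq. (7) and completes the proof of Lemma 3.

## Appendix D: Optimality of the exponential lifetime

The models covered above include the case $M=2$, $u_P=0$ with constant $U_{ijkl}$. In this case $h$ is tridiagonal in the Fock basis. Its off-diagonal entries $b_n$ satisfy $|b_n|\ge\sqrt{n(N+1-n)}/2N$, so that $\prod_n|b_n|\ge(2e)^{-N}$.

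For a normalized eigenvector $v$ with eigenvalue $E_\alpha$, the corner element of the resolvent gives

$$|v_0v_N|\prod_{\alpha'\ne\alpha}|E_\alpha-E_{\alpha'}|=\prod_n|b_n|.$$

Since $\|h\|\le C$, every gap is at least $e^{-C_1N}$ for some $C_1>0$. Each eigenvector thus has a definite parity under $P$, and the diagonal elements of $\hat n_2-\hat n_1$ vanish.

For each pair of levels, the set of $\varepsilon\in(0,1)$ with

$$|e^{i\varepsilon N(E_\alpha-E_{\alpha'})/2}-1|<e^{-2C_1N}$$

has measure at most $Ce^{-C_1N}$. By the Borel-Cantelli lemma, almost every $\varepsilon$ avoids all these sets for large $N$. Summing the geometric series in Eq. (13) then gives $|m_G(\omega/2)|\le CNe^{2C_1N}/K$.

The response averaged over $K\ge e^{3C_1N}$ periods therefore tends to zero for every initial state. The time $e^{cN}$ in Theorem 2 cannot be replaced, for this class of models, by one that grows faster than exponentially.
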